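\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[Theorem]{Definition}
\newtheorem{remark}[Theorem]{Remark}

\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbZ}{\mathbb Z}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\gap}{gap}

\begin{document}

\title[The spectral gap of kinetically constrained models]
{A short proof of the spectral gap theorem\\ for kinetically constrained spin models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cancrini, Martinelli, Roberto and Toninelli proved that a kinetically
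constrained spin model on $\bbZ^d$ has a positive spectral gap as soon as it
satisfies a condition on a single finite length scale. The core of their
theorem is a uniform gap for an auxiliary oriented model, which has so far
been obtained by multi-scale bisection or by a martingale decomposition of the
variance. Here we derive it from one application of the Cauchy--Schwarz
inequality to a pair of neighboring sites, followed by testing the eigenvalue
equation at a single site. The argument: i) recovers the theorem in full, with
an explicit threshold; ii) bounds the gap of the auxiliary model from below by
$1-2(2^d-1)\sqrt p$, where $p$ is the density of bad sites; iii) is
asymptotically sharp for the East model as $p\downarrow0$; and iv) applies
also with periodic boundary conditions.
\end{abstract}

\maketitle

\section{Introduction}

In a kinetically constrained spin model (KCSM) every site of $\bbZ^d$ is empty
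or occupied. At rate one a site tries to replace its state by a fresh one,
empty with probability $q$ and occupied with probability $p=1-q$. The attempt
succeeds only if the vacancies around the site contain one of a prescribed
list of patterns. The Bernoulli($p$) product measure $\mu$ is reversible for
this dynamics.

Such models go back to Fredrickson and Andersen \cite{FA}, who proposed them as
a description of glassy relaxation; see \cite{HT} for the mathematical theory.
Their rates can vanish, some configurations never move, and the process is in
general not attractive. For these reasons even the positivity of the spectral
gap is a delicate question. Aldous and Diaconis \cite{AD} settled it for the
East model. The general result is due to Cancrini, Martinelli, Roberto and
Toninelli \cite[Theorem 3.3]{CMRT}: the gap is positive if, on some scale,
blocks are ``good'' with high probability, and good blocks can unblock the
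block behind them.

The difficult part of that theorem is a uniform lower bound on the gap of an
auxiliary oriented model in which bad sites are rare \cite[Theorem 4.2]{CMRT}.
The original proof is an induction over length scales. It uses overlapping
rectangles, a constrained two-block dynamics, conditioning on clusters of bad
sites and a Peierls estimate. Hartarsky \cite{H} reworked the two-block step
for one-dimensional models. The shortest earlier route known to us is that of
Martinelli and Toninelli \cite[Section 2]{MT}, which also covers constraints of
long range. They slice the lattice into shells and decompose the variance along
the associated martingale. They then split each increment according to whether
the constraint holds, decompose the failure term a second time, and absorb the
result in the original sum.

The proof given here involves neither scales nor a decomposition of the
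variance. Up to a sign, the generator of the auxiliary model is a sum of
orthogonal projections $h_x$, one for each site. We show that for neighboring
sites
\begin{equation}\label{eq:intro}
\langle h_xf,h_yf\rangle\ \ge\ -\sqrt p\,\|h_xf\|\,\|h_yf\|,
\end{equation}
while for all other pairs the left side is non-negative. If $f$ is an
eigenfunction, then pairing the eigenvalue equation with the largest of the
vectors $h_xf$ bounds the eigenvalue in one line. This is the content of
section \ref{sec:aux}. In section \ref{sec:proof} we return to the original
model. There the path counting of \cite{CMRT} is replaced by the remark that
two quadratic forms in finite dimension can be compared through their null
spaces. Apart from the construction of the process, these two sections use no
outside result. Section \ref{sec:models} checks the hypothesis for the standard
models, and section \ref{sec:further} records two by-products.

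Bounding the gap of a sum of projections through its pairwise terms is an old
idea. It appears in the work of Knabe \cite{Kn} and of Fannes, Nachtergaele and
Werner \cite{FNW} on quantum spin chains, and it is known as the Bochner method
for Markov generators \cite{BCDP}. The closest recent formulations are those of
Chen and Liu \cite{CL}, who use bounds of the shape \eqref{eq:intro} for
heat-bath dynamics, and of Leake and Li \cite{LL}, who treat abstract
projections. Looking at the largest component is Gershgorin's device. The
auxiliary model and the block renormalization are taken from \cite{CMRT}, and
the square root in \eqref{eq:intro} is the one already seen in the two-block
estimate \cite[Proposition 4.5]{CMRT}. Our contribution is the observation that
kinetic constraints satisfy \eqref{eq:intro}, and that this suffices for the
theorem. We have not found this argument in the literature on KCSM.

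\section{The models}

\subsection{Setting and notation}
The dimension $d\ge1$ is fixed throughout, and $\vec e_1,\dots,\vec e_d$ is the
standard basis. We put
\[
\cK^*=\{0,1\}^d\setminus\{0\},\qquad \cK^*_x=x+\cK^*,\qquad
\kappa=|\cK^*|=2^d-1 .
\]
Let $(S,\nu)$ be a finite probability space with $\nu>0$, let $G\subset S$ be a
set of \emph{good} states, and write $q=\nu(G)$, $p=1-q$. The product measure
on $\Omega=S^{\bbZ^d}$ is $\mu$, and that on $\Omega_\Lambda=S^\Lambda$ is
$\mu_\Lambda$. We write $\mu_\Lambda(f)$ and $\Var_\Lambda(f)$ for the mean and
variance in the variables of $\Lambda$, the other variables being frozen, and
we abbreviate $\{x\}$ to $x$. A function is \emph{local} if it depends on
finitely many variables.

\subsection{The Markov process}
A model is specified by a range $r<\infty$ and a collection $\cC_0$ of subsets
of $\{y:1\le\|y\|_1\le r\}$. The \emph{constraint} $c_x(\omega)$ equals $1$ if
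there is $A\in\cC_0$ with $\omega_{x+y}\in G$ for all $y\in A$, and equals $0$
otherwise. Thus $c_x$ does not depend on $\omega_x$. It is also
\emph{monotone}: it cannot decrease when a bad state is replaced by a good one.
On local functions the generator and the Dirichlet form are
\[
\cL f=\sum_xc_x\bigl(\mu_x(f)-f\bigr),\qquad
\cD(f)=-\mu(f\cL f)=\sum_x\mu\bigl(c_x\Var_x(f)\bigr).
\]
The generator of the process in $L^2(\mu)$ is the closure of this operator
\cite[Chapters I and IV]{Li}. Consequently the spectral gap
\[
\gap(\cL)=\inf_{f\ne\mathrm{const}}\frac{\cD(f)}{\Var(f)}
\]
is the same whether $f$ ranges over the domain of $\cL$ or over local
functions only.

Given a finite set $\Lambda$ and a \emph{boundary condition} $\tau$, the chain
in $\Lambda$ is obtained by freezing the configuration to $\tau$ outside
$\Lambda$. It is reversible for $\mu_\Lambda$ and its gap is defined in the
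same way. It is called \emph{ergodic} if it is irreducible.

\subsection{0-1 models}
A \emph{0-1 KCSM} is a model with $S=\{0,1\}$, $G=\{0\}$ and $0<q<1$. Sites in
state $0$ are \emph{empty}. A \emph{legal flip} changes $\omega_x$ at a site
where $c_x(\omega)=1$. The reverse of a legal flip is legal. The standard
examples have the following constraints at $x$.
\begin{enumerate}[{[1]}]
\item \emph{East} ($d=1$): the site $x+1$ is empty.
\item \emph{FA-$j$f} ($1\le j\le d$): at least $j$ nearest neighbors of $x$ are
empty.
\item \emph{Modified Basic}: for each $i$, at least one of $x\pm\vec e_i$ is
empty.
\item \emph{North-East} ($d=2$): both $x+\vec e_1$ and $x+\vec e_2$ are empty.
\end{enumerate}

\section{Main results for 0-1 KCSM}

For an integer $\ell>r$, tile $\bbZ^d$ by the blocks
$\Lambda_z=\ell z+\{0,\dots,\ell-1\}^d$, $z\in\bbZ^d$, and set
\[
V=\bigcup_{z\in\cK^*}\Lambda_z,\qquad U=\Lambda_0\cup V=\{0,\dots,2\ell-1\}^d .
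\]
Given $G_\ell\subset\{0,1\}^{\Lambda_0}$, we call a block \emph{good} if its
configuration, translated to $\Lambda_0$, belongs to $G_\ell$. The next
definition is \cite[Definition 3.1]{CMRT}.

\begin{definition}\label{def:good}
The set $G_\ell$ is \emph{$\epsilon$-good on scale $\ell$} if
\begin{enumerate}[(a)]
\item $\mu(G_\ell)\ge1-\epsilon$;
\item every $\xi\in\Omega$ in which all the blocks $\Lambda_z$, $z\in\cK^*$,
are good can be turned, by legal flips in $V$, into some $\tau$ such that the
chain in $\Lambda_0$ with boundary condition $\tau$ is ergodic.
\end{enumerate}
\end{definition}

\begin{Theorem}\label{thm:main}
Let $0<\epsilon_0<(2\kappa)^{-2}$. If a 0-1 KCSM has an $\epsilon_0$-good set
on some scale $\ell$, then $\gap(\cL)>0$.
\end{Theorem}

This is \cite[Theorem 3.3]{CMRT} with an explicit constant. As in that paper,
$\epsilon_0$ is universal in the sense that it depends on nothing but the
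dimension. The proof is in section \ref{sec:proof}.

\begin{remark}
The gap of the chain in any finite $\Lambda$ with empty boundary condition is
at least $\gap(\cL)$. Indeed, by monotonicity its Dirichlet form dominates
$\cD$ on functions of $\omega_\Lambda$. So the conclusion also holds uniformly
in finite volume.
\end{remark}

A block is \emph{internally spanned} if legal flips inside it can empty it when
all other sites are occupied. We recover \cite[Corollary 3.5]{CMRT}.

\begin{Corollary}\label{cor:IS}
Suppose that $\mu(\Lambda_0\text{ is internally spanned})\to1$ as
$\ell\to\infty$, and that the chain in $\Lambda_0$ is ergodic whenever the
boundary condition is empty on $V$. Then $\gap(\cL)>0$.
\end{Corollary}

\begin{proof}
Let $G_\ell$ be the event that $\Lambda_0$ is internally spanned. Condition (a)
holds for large $\ell$. By monotonicity a good block can be emptied whatever
surrounds it, so $V$ can be emptied one block at a time. This gives (b).
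\end{proof}

\section{Analysis of the auxiliary model}\label{sec:aux}

In this section $(S,\nu)$ and $G\neq\emptyset$ are arbitrary, and a site may be
updated when all the sites of $\cK^*_x$ are good. This is the \emph{$*$-general
model} of \cite{CMRT}. We denote by $\cL_\Lambda$ its generator in a finite set
$\Lambda$ with good boundary condition, so that the constraints are
\[
c_x(\omega)=\prod_{y\in\cK^*_x\cap\Lambda}\mathbf 1_G(\omega_y),
\qquad x\in\Lambda .
\]

\begin{Theorem}\label{thm:aux}
For every finite $\Lambda\subset\bbZ^d$,
\[
\gap(\cL_\Lambda)\ \ge\ 1-2\kappa\sqrt p ,
\]
and the same bound holds on $\bbZ^d$. In particular
$\inf_\Lambda\gap(\cL_\Lambda)>1/2$ whenever $q>q_0:=1-(4\kappa)^{-2}$,
regardless of $(S,\nu)$.
\end{Theorem}

The last assertion is \cite[Theorem 4.2]{CMRT}. We work in $L^2(\mu_\Lambda)$,
with scalar product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. Let
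\[
\nabla_xf=f-\mu_x(f),\qquad h_x=c_x\nabla_x,\qquad\text{so that}\qquad
-\cL_\Lambda=\sum_{x\in\Lambda}h_x .
\]
The $\nabla_x$ are commuting orthogonal projections, and $\nabla_x$ commutes
with multiplication by any function that does not depend on $\omega_x$. In
particular $h_x$ is an orthogonal projection. Call $x$ and $y$ \emph{neighbors}
if $y\in\cK_x^*$ or $x\in\cK_y^*$. Each site has at most $2\kappa$ neighbors.
We need one estimate, which is proved right after the theorem.

\begin{Proposition}\label{prop:pair}
Let $x\ne y$ be sites of $\Lambda$. For every $f$,
\[
\langle h_xf,h_yf\rangle\ \ge\
\begin{cases}
-\sqrt p\,\|h_xf\|\,\|h_yf\|&\text{if $x$ and $y$ are neighbors,}\\
0&\text{otherwise.}
\end{cases}
\]
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{thm:aux}]
Take a non-constant $f$ with $-\cL_\Lambda f=\lambda f$, where
$\lambda=\gap(\cL_\Lambda)$, and let $M=\max_x\|h_xf\|$.

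First, $M>0$. Among the sites on which $f$ depends, choose $z$ with the largest
sum of coordinates. Then $\nabla_zf\ne0$, and $\nabla_zf$ involves no site of
$\cK^*_z$. It is therefore independent of $c_z$, and
$\|h_zf\|^2=\mu_\Lambda(c_z)\|\nabla_zf\|^2>0$.

Now choose $x$ with $\|h_xf\|=M$. By Proposition \ref{prop:pair},
\begin{equation}\label{eq:max}
\lambda M^2=\langle h_xf,\lambda f\rangle
=M^2+\sum_{y\ne x}\langle h_xf,h_yf\rangle
\ \ge\ \bigl(1-2\kappa\sqrt p\,\bigr)M^2 ,
\end{equation}
which is the bound in $\Lambda$. The bound on $\bbZ^d$ follows, because the
variance and the Dirichlet form of a local function coincide with those in a
large enough box.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pair}]
The relations $y\in\cK^*_x$ and $x\in\cK^*_y$ exclude each other, so by
symmetry we may assume $x\notin\cK^*_y$. Then $c_y$ depends on neither
$\omega_x$ nor $\omega_y$. Hence $Q=c_y\nabla_x$ is an orthogonal projection
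commuting with both $c_x$ and $\nabla_y$. With $g=Qf$ we get
\begin{equation}\label{eq:reduce}
\langle h_xf,h_yf\rangle=\langle c_xQf,\nabla_yf\rangle
=\langle c_xg,\nabla_yg\rangle .
\end{equation}
If $y\notin\cK^*_x$, then $c_x$ commutes with $\nabla_y$, and \eqref{eq:reduce}
equals $\|c_x\nabla_yg\|^2\ge0$.

Suppose that $y\in\cK^*_x$. Let $\omega$ have law $\mu_\Lambda$, and obtain
$\omega'$ by resampling $\omega_y$ independently. Write $c,g$ for
$c_x(\omega),g(\omega)$ and $c',g'$ for $c_x(\omega'),g(\omega')$. Since
$(\omega,\omega')$ is exchangeable,
\[
\langle c_xg,\nabla_yg\rangle=\bbE\bigl[cg(g-g')\bigr]
=\tfrac12\bbE\bigl[cc'(g-g')^2\bigr]+\bbE\bigl[c(1-c')\,g\,(g-g')\bigr].
\]
We discard the first term and apply the Cauchy--Schwarz inequality to the
second, using
\[
\bbE\bigl[c(1-c')g^2\bigr]\le p\,\|c_xg\|^2,\qquad
\bbE\bigl[c(1-c')(g-g')^2\bigr]\le\tfrac12\bbE\bigl[(g-g')^2\bigr]
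=\|\nabla_yg\|^2 .
\]
The first bound holds because $c(1-c')=1$ forces $\omega'_y\notin G$, an event
of probability $p$ independent of $\omega$. The second follows from
exchangeability and $c(1-c')+c'(1-c)\le1$. Thus \eqref{eq:reduce} is at least
$-\sqrt p\,\|c_xg\|\,\|\nabla_yg\|$. Finally, $c_xg=c_yh_xf$ and
$\nabla_yg=\nabla_xh_yf$ have norms at most $\|h_xf\|$ and $\|h_yf\|$
respectively.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $G_\ell$ be $\epsilon_0$-good. From now on $c_x$ is again the constraint of
the 0-1 KCSM. Let $\tilde c_z$ be the indicator that all the blocks
$\Lambda_{z'}$, $z'\in\cK^*_z$, are good. Regard each block as a single site
with state space $S=\{0,1\}^{\Lambda_0}$, measure $\nu=\mu_{\Lambda_0}$ and
good set $G_\ell$. By condition (a) and Theorem \ref{thm:aux}, every local $f$
satisfies
\begin{equation}\label{eq:block}
\bigl(1-2\kappa\sqrt{\epsilon_0}\,\bigr)\Var(f)\le
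\sum_{z\in\bbZ^d}\mu\bigl(\tilde c_z\Var_{\Lambda_z}(f)\bigr).
\end{equation}

\begin{Lemma}\label{lem:compare}
There is $0<C<\infty$ such that, for every local $f$,
\[
\mu\bigl(\tilde c_0\Var_{\Lambda_0}(f)\bigr)\le
C\sum_{x\in U}\mu\bigl(c_x\Var_x(f)\bigr).
\]
\end{Lemma}

\begin{proof}
Let $W$ be the finite set of sites within distance $r$ of $U$. Both
$\tilde c_0$ and the $c_x$, $x\in U$, are functions of $\omega_W$. After
conditioning on the variables outside $W$, we may assume that $f$ is a function
of $\omega_W$ too. The left side $A(f)$ and the sum $B(f)$ on the right are
then non-negative quadratic forms on a fixed finite-dimensional space. It
suffices to show that $B(f)=0$ implies $A(f)=0$. Indeed, both forms then
descend to the quotient by the null space of $B$, on which $B$ is positive
definite.

If $B(f)=0$, then legal flips in $U$ do not change $f$. Fix $\xi$ with
$\tilde c_0(\xi)=1$, and let $\sigma\cdot\xi$ be the configuration equal to
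$\sigma$ in $\Lambda_0$ and to $\xi$ elsewhere. Apply condition (b) to
$\mathbf 1\cdot\xi$, where $\mathbf 1$ is the fully occupied block. It provides
legal flips in $V$ leading to some $\mathbf 1\cdot\tau$, such that the chain in
$\Lambda_0$ with boundary condition $\tau$ is ergodic. By monotonicity the same
flips lead legally from $\sigma\cdot\xi$ to $\sigma\cdot\tau$, for every
$\sigma$. Hence $f(\sigma\cdot\xi)=f(\sigma\cdot\tau)$, and by ergodicity this
value does not depend on $\sigma$. So $A(f)=0$.
\end{proof}

By translation invariance the lemma bounds each term of \eqref{eq:block}, with
the same $C$ and with $U+\ell z$ in place of $U$. Every site lies in exactly
$2^d$ of the sets $U+\ell z$. Summing over $z$ gives
\[
\gap(\cL)\ \ge\ \frac{1-2\kappa\sqrt{\epsilon_0}}{2^dC}\ >\ 0 ,
\]
which proves Theorem \ref{thm:main}. \qed

\section{Specific models}\label{sec:models}

For completeness we deduce the positivity statements of
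\cite[Section 6]{CMRT}. The good sets below are essentially those used there.
We need two facts from percolation theory, neither of which entered the proof
above.
\begin{enumerate}[(P1)]
\item For the Modified Basic model and every $q>0$, the probability that
$\Lambda_0$ is internally spanned tends to $1$ as $\ell\to\infty$ \cite{Sch}.
\item Let $p_c^o$ be the threshold of oriented site percolation on $\bbZ^2$,
with steps $\vec e_1,\vec e_2$. If $p<p_c^o$, the probability that an occupied
oriented path with $n$ sites starts at the origin decays exponentially in $n$
\cite{AB,Du}.
\end{enumerate}

\begin{Theorem}
The East, FA-$j$f and Modified Basic models have a positive gap for all
$q\in(0,1)$. The North-East model has a positive gap for $q>1-p_c^o$.
\end{Theorem}

\begin{proof}
Let $\partial_+\Lambda_0$ be the set of sites outside $\Lambda_0$ of the form
$x+\vec e_i$ with $x\in\Lambda_0$. In all these models $c_x=1$ when
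$x+\vec e_1,\dots,x+\vec e_d$ are empty. If $\partial_+\Lambda_0$ is empty, we
can therefore empty $\Lambda_0$ in decreasing order of the sum of the
coordinates, and the chain in $\Lambda_0$ is ergodic.

For the Modified Basic model apply (P1) and Corollary \ref{cor:IS}. The FA-$j$f
constraint is weaker, so its gap is at least as large. For the East model call
a block good if it contains a vacancy. This has probability $1-p^\ell$, and a
vacancy in $\Lambda_1$ allows us to empty the site $\ell$.

For the North-East model call a block good if all its occupied oriented paths
have fewer than $\ell/2$ sites. Condition (a) holds for large $\ell$ by (P2)
and a union bound. To check (b), consider an occupied oriented path starting in
$\partial_+\Lambda_0$. While in $V$ it visits at most two blocks, hence fewer
than $\ell$ sites, so its coordinates stay below $2\ell-1$ and it never leaves
$V$. The union of these paths is thus a subset of $V$. The north and east
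neighbors of each of its sites are empty or belong to it. We can empty it in
decreasing order of the sum of the coordinates, after which
$\partial_+\Lambda_0$ is empty.
\end{proof}

\section{Further observations}\label{sec:further}

\subsection{Sharpness in one dimension}
The East model is the $*$-general model with $d=1$ and $S=\{0,1\}$, so its gap
is at least $1-2\sqrt p$. To see that the constant $2$ cannot be improved, let
$\chi_x=(\omega_x-p)/\sqrt{pq}$ and $f_n=\chi_1\cdots\chi_n$. These functions
are orthonormal and have mean zero. Since $\mu(c_x)=q$,
$\mu(c_x\chi_{x+1})=-\sqrt{pq}$ and $\mu(c_x\chi_{x+1}^2)=p$, the bilinear form
associated with $\cD$ satisfies
\[
\cD(f_n,f_n)=q+(n-1)p,\qquad \cD(f_n,f_{n+1})=-\sqrt{pq},
\]
and $\cD(f_n,f_m)=0$ for $|n-m|\ge2$. The test function $f_1+\dots+f_N$ gives
\[
\gap(\cL)\le q+\tfrac12(N-1)p-2\bigl(1-\tfrac1N\bigr)\sqrt{pq}.
\]
Taking $N=\lceil p^{-1/4}\rceil$ we obtain
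$\gap(\cL)=1-2\sqrt p+O(p^{3/4})$ as $p\downarrow0$.

\subsection{Periodic boundary conditions}
In section \ref{sec:aux} the global orientation of $\bbZ^d$ served only to show
that $M>0$, which is automatic when $\lambda>0$. Proposition \ref{prop:pair}
requires just that no two sites constrain each other. This remains true for the
$*$-general model on the torus $(\bbZ/L\bbZ)^d$ with $L\ge3$. Hence
\eqref{eq:max} shows that every non-zero eigenvalue of $-\cL$ on the torus is
at least $1-2\kappa\sqrt p$. The chain is now reducible when $p>0$, and the
bound holds for the gap of each irreducible class with more than one element.
The exterior condition of \cite{MT} fails in this setting, because the
constraints form directed cycles. For $d=1$, a uniform bound for all $q>0$ is
given in \cite{H}.

\end{document}
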